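\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Just Subsample: A Short Proof of the Risk Bound\\ for Kernel Ridgeless Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
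\maketitle

\begin{abstract}
Liang and Rakhlin bounded the risk of minimum-norm kernel interpolation when the dimension is proportional to the sample size. Their proof, like later ones, approximates the kernel matrix in spectral norm, and this step requires a trace-moment computation or decoupling and a matrix Khintchine inequality. We prove their theorem without that approximation. Only a lower bound on the smallest eigenvalue is needed, and it follows in a few lines from viewing a Gram matrix as a random submatrix of a larger one. The proof is self-contained apart from textbook scalar concentration inequalities, and it gives a somewhat stronger bound.
\end{abstract}

\section{Introduction}

A kernel method that fits noisy labels exactly can still predict well. \citet{LR} explained this for kernels $K(x,x')=h(\langle x,x'\rangle/d)$ when the dimension $d$ is proportional to the sample size $n$: the curvature of $h$ acts as a ridge penalty of some size $\gamma>0$. Their risk bound depends on the theorem of \citet{EK} that the kernel matrix is close, in spectral norm, to an affine kernel matrix plus $\gamma I$.

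The difficulty is already present for $h(s)=(1+s)^2$ and isotropic data. The implicit ridge then comes from the diagonal of the matrix $[\langle x_i,x_j\rangle^2/d^2]$, and one has to show that the off-diagonal part $W$ does not cancel it. The entries of $W$ are of order $1/d$. Its row sums and its Frobenius norm are therefore of order $n/d$, which does not tend to zero. El Karoui centers $W$ and computes the expected trace of its fourth power, case by case.

We use positivity instead. Enlarge the sample by a factor $r$. The off-diagonal part of the enlarged Gram matrix is still bounded below by minus a constant, because restoring the diagonal makes it positive semidefinite. The actual sample can be regarded as a random fraction $1/r$ of the enlarged one, and this subsampling shrinks the negative part by a factor of about $\sqrt r$. Hence $W\succeq -o(1)I$. No centering is involved, and no correlation between entries of $W$ is computed.

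This one-sided bound is enough. For the variance, we write down an approximate solution of the linear system that defines the interpolation weights, and bound its residual entry by entry. For the bias, we reuse the elementary covariance estimate that drives the subsampling step.

\subsection{Literature Review}

The proof of \citet{LR} combines \citet[Theorem 2.1]{EK} for the variance with a Rademacher bound over rank-$k$ projections for the bias. The refinements of \citet{LLS} and \citet{BMR} also start from a spectral-norm linearization. The simplest route to such linearizations that we know is due to \citet{KRM}; see also \citet{MM}. It replaces the trace method by decoupling for $U$-statistics and the non-commutative Khintchine inequality, after which an auxiliary correlation matrix has to be estimated. None of these steps occurs below. When $h$ has nonnegative Taylor coefficients, the terms of degree three and higher give an easy eigenvalue bound through Schur's product theorem, as in \citet{DWY}. That argument loses the quadratic contribution to $\gamma$ and gives nothing in the example above.

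Several of our ingredients are known. The entrywise Taylor expansion, including the treatment of the diagonal and of the cubic remainder, is El Karoui's. The bias argument is the one used for linear regression by \citet{BLLT}, and \citet{LLS} noted that the bias is $O(n^{-1/2})$ in the present setting. The covariance estimate is standard \citep[e.g.][]{ZB}, as is the device of a ghost sample. That random restriction shrinks a matrix with small entries is the theme of \citet{BT}, \citet{RV07} and \citet{Tropp}. Bounding a spectral component of a matrix through the lengths of its rows appears in \citet{BDDMR}. The new steps, as far as we know, are to apply random restriction to the \emph{negative part} of a ghost-sample matrix, whose norm is bounded for free, and to derive the variance bound from the resulting one-sided estimate.

\section{Preliminaries}

\subsection{Problem Formulation}

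Let $(x_i,y_i)_{i\le n}$ be independent copies of a pair $(\bx,\by)$, where $\bx$ has law $\mu$ on a compact set $\Omega\subset\R^d$. Let $K$ be a positive definite kernel on $\Omega$ whose (separable) reproducing kernel Hilbert space $\cH$ contains $f_*(x)=\E[\by\mid\bx=x]$. Write $X$ for the $n\times d$ matrix with rows $x_i$, $Y$ for the vector of labels, $\bK=[K(x_i,x_j)]$ for the kernel matrix, and $K(X,x)=[K(x_i,x)]\in\R^n$. When $\bK$ is invertible, the interpolant of least $\cH$-norm is
\begin{align}\label{eq:fhat}
\widehat f(x)=Y^*\bK^{-1}K(X,x).
\end{align}
Its risk given the design is $\E_{Y|X}\|\widehat f-f_*\|_{L^2_\mu}^2$.

\subsection{Notation}

We write $K_x=K(x,\cdot)$, so that $f(x)=\langle K_x,f\rangle_\cH$. A star denotes the adjoint, $\one$ is the all-ones vector, and $\E_\mu$ averages over a test point $\bx\sim\mu$ with $X$ fixed. For operators, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ is the Hilbert--Schmidt norm, $\preceq$ is the semidefinite order, and $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues. We also put
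\[
t(x,x')=\frac{\langle x,x'\rangle}{d},\qquad G=\frac{XX^*}{d},\qquad \bar x=\frac1n\sum_{i=1}^n x_i,\qquad \ell_\delta=1+\sqrt{\log(1/\delta)}.
\]

\section{Main Result}

The setting is that of \citet{LR}.
\begin{enumerate}[label={\bf (A.\arabic*)}]
\item $c\le d/n\le C$ for constants $c,C>0$, and $\Sigma=\E[\bx\bx^*]$ satisfies $\|\Sigma\|\le1$.
\item $\bx=\Sigma^{1/2}\bz$, where the coordinates of $\bz$ are i.i.d., have mean $0$ and variance $1$, and are bounded in absolute value by $b:=Cd^{2/(8+m)}$ for some $m>0$.
\item $\E[(\by-f_*(\bx))^2\mid\bx=x]\le\sigma^2$ on $\Omega$.
\item $K(x,x')=h(t(x,x'))$ for a fixed smooth nonlinear function $h$, and $K(x,x)\le M$ on $\Omega$.
\end{enumerate}
With $\tau=\tr(\Sigma)/d\le1$, define
\[
\alpha=h(0)+h''(0)\frac{\tr(\Sigma^2)}{d^2},\qquad \beta=h'(0),\qquad \gamma=h(\tau)-h(0)-\beta\tau,\qquad L=G+\frac\alpha\beta\one\one^*.
\]

\begin{theorem}[\citealp{LR}, Theorem 1]\label{thm:main}
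Let
\begin{align*}
\bV&=\frac{8\sigma^2\|\Sigma\|}{d}\sum_j\frac{\lambda_j(L)}{[\gamma/\beta+\lambda_j(L)]^2},&
\bB&=\|f_*\|_\cH^2\inf_{0\le k\le n}\Big\{\frac1n\sum_{j>k}\lambda_j(\bK)+2M\sqrt{\frac kn}\Big\}.
\end{align*}
Assume (A.1)--(A.4) and let $d$ be large enough. With probability at least $1-2\delta-d^{-2}$ over $X$,
\begin{align}\label{eq:main}
\E_{Y|X}\|\widehat f-f_*\|_{L^2_\mu}^2\le\bV+\bB+O\big(d^{-\frac m{8+m}}\log^{4.1}d\big)+O\big(n^{-\frac12}\log^{0.5}(n/\delta)\big).
\end{align}
\end{theorem}

We prove a little more. For $d$ above a threshold that does not depend on $\delta\in(0,1)$, with probability at least $1-\delta-d^{-2}$, the matrix $\bK$ is invertible and
\begin{align}\label{eq:strong}
\E_{Y|X}\|\widehat f-f_*\|_{L^2_\mu}^2\le\frac{\bV}{4}+O\big(\sigma^2d^{-\frac m{8+m}}\log^4d\big)+\frac{M\|f_*\|_\cH^2\,\ell_\delta}{\sqrt n}.
\end{align}
This implies \eqref{eq:main}, since $\bV,\bB\ge0$ and $\ell_\delta\le2\log^{0.5}(n/\delta)$ for $n\ge3$. The constants in \eqref{eq:main} then involve $\sigma$ and $\|f_*\|_\cH$, as they do in the original proof. Remark~\ref{rem:bias} removes the dependence on $\|f_*\|_\cH$.

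\paragraph{Discussion of the assumptions}
\begin{itemize}
\item The original statement presupposes $\beta\ne0$ and treats $\gamma$ as a positive constant: its remainder hides a factor $\gamma^{-2}$. Accordingly, we take $\gamma\ge\gamma_0$ for a fixed $\gamma_0>0$.
\item Smoothness has the meaning required by \citet[Theorem 2.1(f)]{EK}, on which the original proof depends. We use only that $h$ is $C^3$ near $0$ and Lipschitz near $\tau$, uniformly in $d$.
\item We assume nothing about the signs of the Taylor coefficients of $h$, and no moment bound beyond (A.2). The law of the coordinates of $\bz$ may depend on $d$.
\item In \eqref{eq:strong} and below, implied constants and the threshold on $d$ depend only on $c,C,m,M,\gamma_0$ and $h$ (with its smoothness constants).
\end{itemize}

\section{Proofs}

We split the risk into variance and bias and bound them in Theorems~\ref{thm:variance} and \ref{thm:bias}. The main step is Proposition~\ref{prop:ghost}. Three routine lemmas are proved in Appendix~\ref{sec:lemmas}.

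Throughout, $d$ is large and $\rho:=d^{-1/2}\log d$. Note that $b\ge1$, and that $b^2\rho\to0$ at a polynomial rate because $b^4/d=C^4d^{-m/(8+m)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(d^{-p})$ for every fixed $p$. This property survives union bounds over polynomially many copies of the event.

\subsection{Bias-Variance Decomposition}

Let $P$ be the orthogonal projection in $\cH$ onto the span of $K_{x_1},\dots,K_{x_n}$.

\begin{lemma}\label{lem:decomp}
If $\bK$ is invertible, then
\[
\E_{Y|X}\|\widehat f-f_*\|_{L^2_\mu}^2\le\sigma^2\,\E_\mu\|\bK^{-1}K(X,\bx)\|^2+\|f_*-Pf_*\|_{L^2_\mu}^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fhat}, $\widehat f(x)=(Pf_*)(x)+\xi^*\bK^{-1}K(X,x)$ with $\xi_i=y_i-f_*(x_i)$. Given $X$, the $\xi_i$ are independent and centered, with variance at most $\sigma^2$. Subtract $f_*(x)$, square, and average.
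\end{proof}

\subsection{Smallest Eigenvalue}

The first proposition holds for any kernel and any distribution.

\begin{proposition}[Subsampling]\label{prop:ghost}
Let $q$ be a positive semidefinite kernel, let $x_1,x_2,\dots$ be i.i.d., and let $r\ge1$ be an integer. Suppose that, with probability at least $1-\eta$,
\begin{align}\label{eq:incoherent}
q(x_i,x_i)\le D\quad\text{and}\quad|q(x_i,x_j)|\le\kappa\qquad\text{for all } i,j\le rn,\ i\neq j.
\end{align}
Let $W$ be the matrix $[q(x_i,x_j)]_{i,j\le n}$ with its diagonal set to zero. Then, with probability at least $1-\eta-\delta$,
\[
W\succeq-sI,\qquad\text{where}\quad s=\big(D^2/r+rn^{3/2}\kappa^2\ell_\delta\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the corresponding zero-diagonal matrix for $rn$ points. Divide its indices into $n$ fixed groups of size $r$. Choose $a_i$ uniformly from the $i$th group, independently of the other choices and of the points. The chosen points are again i.i.d., so it suffices to treat $W=[\widetilde W_{a_ia_j}]_{i,j\le n}$. Condition on $rn$ points satisfying \eqref{eq:incoherent}.

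Let $R$ be the negative part of $\widetilde W$, obtained by replacing each eigenvalue $\lambda$ with $\max(-\lambda,0)$. Since $q$ is positive semidefinite, $\widetilde W\succeq-DI$. Hence
\[
-\widetilde W\preceq R,\qquad R^2\preceq\widetilde W^2,\qquad\|R\|\le D.
\]
The columns $v_i=Re_{a_i}$ are independent, and they satisfy
\[
\|v_i\|^2\le\|\widetilde We_{a_i}\|^2\le rn\kappa^2,\qquad\sum_{i=1}^n\E\,v_iv_i^*=R^2/r.
\]
By the covariance estimate of Lemma~\ref{lem:cov}, $\|\sum_iv_iv_i^*\|\le s^2$ with probability at least $1-\delta$. On this event, let $w\in\R^n$ be any unit vector. Then $\widetilde w=\sum_iw_ie_{a_i}$ is also a unit vector, and
\[
-w^*Ww=-\widetilde w^*\widetilde W\widetilde w\le\widetilde w^*R\widetilde w\le\|R\widetilde w\|=\Big\|\sum_iw_iv_i\Big\|\le s.\qedhere
\]
\end{proof}

We return to the kernel $K$. Lemma~\ref{lem:entries} shows that, w.o.p., for all $i\ne j$,
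\begin{align}\label{eq:entries}
|G_{ii}-\tau|\le b^2\rho,\qquad|G_{ij}|\le\rho,\qquad\E_\mu\,t(x_i,\bx)^4\le2\rho^4,\qquad\|\bar x\|^2\le2d/n.
\end{align}
Positive definiteness of $K$ forces $h(0),h'(0),h''(0)\ge0$ (Lemma~\ref{lem:signs}). In particular, $\alpha\ge0$ and $\beta>0$.

\begin{proposition}\label{prop:eig}
Under (A.1), (A.2) and (A.4), $\bK\succeq\frac\gamma2I$ w.o.p.
\end{proposition}

\begin{proof}
The kernel $q=t^2$ is positive semidefinite, with feature map $x\mapsto xx^*/d$. Take $r=\lceil d^{1/4}\rceil$. By Lemma~\ref{lem:entries}, condition \eqref{eq:incoherent} holds w.o.p.\ with $D=4$ and $\kappa=\rho^2$. Proposition~\ref{prop:ghost} with $\delta=\exp(-\log^2d)$ now shows that, w.o.p., the off-diagonal part $W$ of $[G_{ij}^2]$ satisfies $W\succeq-sI$ with $s^2=O(d^{-1/4}\log^5d)$.

Define $\Delta$ by
\begin{align}\label{eq:expansion}
\bK=\gamma I+h(0)\one\one^*+\beta G+\tfrac12h''(0)W+\Delta.
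\end{align}
On the event \eqref{eq:entries}, smoothness of $h$ gives
\begin{align}\label{eq:Delta}
\Delta_{ii}=h(G_{ii})-h(\tau)-\beta(G_{ii}-\tau)=O(b^2\rho),\qquad\Delta_{ij}=O(\rho^3)\quad(i\ne j).
\end{align}
Bounding $\|\Delta\|$ by the largest absolute row sum, we get $\|\Delta\|=O(b^2\rho+n\rho^3)=o(1)$. Since $h(0),\beta,h''(0)\ge0$, it follows from \eqref{eq:expansion} that $\bK\succeq(\gamma-o(1))I$.
\end{proof}

As $\bK_{11}\le M$, the proposition also shows that $\gamma\le2M$.

\subsection{Variance}

We will use Taylor's formula in the following form: for $j\in\{0,1,2\}$ and all $x,x'\in\Omega$,
\begin{align}\label{eq:taylor}
K(x,x')=\sum_{i=0}^j\frac{h^{(i)}(0)}{i!}\,t^i+O(|t|^{j+1}),\qquad t=t(x,x').
\end{align}
It holds for small $|t|$ by smoothness, and for the remaining values because $|K(x,x')|\le M$.

\begin{theorem}[Variance]\label{thm:variance}
Under (A.1)--(A.4), w.o.p.\ the matrix $\bK$ is invertible and
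\[
\sigma^2\,\E_\mu\|\bK^{-1}K(X,\bx)\|^2\le\frac\bV4+O\big(\sigma^2d^{-\frac m{8+m}}\log^4d\big).
\]
\end{theorem}

\begin{proof}
Fix $X$ such that \eqref{eq:entries} holds and $\bK\succeq\frac\gamma2I$. We compare the interpolation weights $\bK^{-1}K(X,x)$ with ridge weights $u(x)$, defined by
\[
A=\gamma I+\alpha\one\one^*+\beta G=\gamma I+\beta L,\qquad S=\frac\beta dA^{-1}X,\qquad u(x)=\frac{\one}{n}+S(x-\bar x).
\]
Since $\|\bK^{-1}\|\le2/\gamma$,
\begin{align}\label{eq:compare}
\E_\mu\|\bK^{-1}K(X,\bx)\|^2\le2\,\E_\mu\|u(\bx)\|^2+\frac8{\gamma^2}\,\E_\mu\|K(X,\bx)-\bK u(\bx)\|^2.
\end{align}

Consider the first term. From $G\preceq L$ we get
\[
SS^*=\frac{\beta^2}dA^{-1}GA^{-1}\preceq\frac1d\,L\Big(\frac\gamma\beta I+L\Big)^{-2}\preceq\frac{\beta}{\gamma d}I.
\]
In particular, $\|u(0)\|\le n^{-1/2}+\|S\|\|\bar x\|=O(d^{-1/2})$. As $\bx$ is centered, the matrix $U=\E_\mu\,u(\bx)u(\bx)^*$ equals $S\Sigma S^*+u(0)u(0)^*$. Therefore
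\begin{align}\label{eq:U}
\sigma^2\,\E_\mu\|u(\bx)\|^2=\sigma^2\,\tr(U)\le\frac\bV8+O(\sigma^2/d),\qquad\|U\|=O(1/d).
\end{align}

For the second term, write $K(X,x)-\bK u(x)=[K(X,x)-Au(x)]-(\bK-A)u(x)$. The identity $G\one/n=X\bar x/d$ gives
\[
Au(x)=(\alpha+\gamma/n)\one+\beta Xx/d.
\]
Since $\alpha+\gamma/n=h(0)+O(1/d)$, formula \eqref{eq:taylor} with $j=1$ shows that the $i$th entry of $K(X,x)-Au(x)$ is $O(t(x_i,x)^2+1/d)$. By \eqref{eq:entries},
\[
\E_\mu\|K(X,\bx)-Au(\bx)\|^2=O(n\rho^4).
\]
By \eqref{eq:expansion} and \eqref{eq:Delta}, the entries of $\bK-A$ are $O(b^2\rho)$ on the diagonal and $O(\rho^2)$ off it. The factor $1/d$ in $\|U\|$ makes a Frobenius bound sufficient:
\[
\E_\mu\|(\bK-A)u(\bx)\|^2\le\|U\|\,\|\bK-A\|_F^2=O(b^4\rho^2+n\rho^4).
\]
Finally, $b^4\rho^2+n\rho^4=O(d^{-m/(8+m)}\log^4d)$. Insert these bounds and \eqref{eq:U} into \eqref{eq:compare}.
\end{proof}

\begin{remark}
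The proof uses only that $\alpha\ge0$ and $\alpha=h(0)+O(1/d)$. This settles two details in the arXiv text of \citet{LR}. Their $\alpha$, which we have kept, lacks the factor $\frac12$ that El Karoui's spectral-norm approximation has in front of $h''(0)$. Also, their linearization of $K(X,x)$ omits $h(0)\one$; here that term is supplied by the uniform weights $\one/n$.
\end{remark}

\subsection{Bias}

\begin{theorem}[Bias]\label{thm:bias}
If $K(x,x)\le M$ on $\Omega$, then with probability at least $1-\delta$,
\[
\|f_*-Pf_*\|_{L^2_\mu}^2\le M\|f_*\|_\cH^2\,\ell_\delta/\sqrt n.
\]
\end{theorem}

\begin{proof}
The function $g=f_*-Pf_*$ is orthogonal to every $K_{x_i}$, and $\|g\|_\cH\le\|f_*\|_\cH$. Hence
\[
\|g\|_{L^2_\mu}^2=\Big\langle g,\Big(\E_\mu K_\bx K_\bx^*-\frac1n\sum_{i=1}^nK_{x_i}K_{x_i}^*\Big)g\Big\rangle_\cH.
\]
Apply Lemma~\ref{lem:cov} to $v_i=K_{x_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
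For large $d$, the conclusion of Theorem~\ref{thm:variance} fails with probability at most $d^{-2}$. Together with Lemma~\ref{lem:decomp} and Theorem~\ref{thm:bias}, it gives \eqref{eq:strong}, and hence \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:bias}
When $\bK\succeq\frac\gamma2I$, every expression in the infimum defining $\bB$ is at least $\frac\gamma2(1-\frac kn)+2M\frac kn\ge\frac\gamma2$. So the last term of \eqref{eq:strong} is at most $\bB$ as soon as $M\ell_\delta\le\gamma\sqrt n/2$. This holds for large $d$, uniformly over $\delta\ge e^{-\sqrt d}$. In that range \eqref{eq:main} is true without its last remainder term.
\end{remark}

\section{Further Discussion}

Independence of the coordinates of $\bz$ entered only through the entrywise bounds of Lemma~\ref{lem:entries} and the signs in Lemma~\ref{lem:signs}. The spectral step, Proposition~\ref{prop:ghost}, does not use it. In the trace-moment proof, by contrast, the quadratic term is the very place where this independence is needed.

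The subsampling argument is one-sided, and its rate, $d^{-1/8}$ up to logarithms, is crude. It does not recover El Karoui's two-sided theorem. Neither limitation affects Theorem~\ref{thm:main}, since the rate only determines how large $d$ must be in terms of $\gamma_0$.

\appendix

\section{Lemmas}\label{sec:lemmas}

The only outside results we use are four scalar inequalities for independent random variables $\xi_k$. The first three can be found in \citet{BLM}, and the last is \citet[Theorem 1.1]{RV13}.
\begin{itemize}
\item \emph{Hoeffding.} If the $\xi_k$ are centered and $|\xi_k|\le b$, then every sum $\zeta=\sum_kw_k\xi_k$ with $\|w\|\le1$ is $b$-subgaussian, meaning that $\E e^{s\zeta}\le e^{b^2s^2/2}$ for all real $s$. In particular, $\Pr(|\zeta|>s)\le2e^{-s^2/(2b^2)}$ for $s>0$.
\item \emph{Bernstein.} If the $\xi_k$ are centered, $|\xi_k|\le B$ and $\sum_k\E\xi_k^2\le v$, then $\Pr(|\sum_k\xi_k|>s)\le2\exp(-s^2/(2v+Bs))$.
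\item \emph{McDiarmid.} If changing any one argument of $\Phi(\xi_1,\dots,\xi_n)$ changes its value by at most $B$, then $\Pr(\Phi>\E\Phi+s)\le\exp(-2s^2/(nB^2))$.
\item \emph{Hanson--Wright.} If the $\xi_k$ are centered and $b$-subgaussian with variance $1$, then for every matrix $Q$ and an absolute constant $c_0>0$,
\[
\Pr\big(|\xi^*Q\xi-\tr(Q)|>s\big)\le2\exp\Big(-c_0\min\Big\{\frac{s^2}{b^4\|Q\|_F^2},\frac{s}{b^2\|Q\|}\Big\}\Big).
\]
\end{itemize}

\begin{lemma}[Covariance]\label{lem:cov}
Let $v_1,\dots,v_n$ be independent vectors in a separable Hilbert space with $\|v_i\|^2\le\Lambda$. With probability at least $1-\delta$,
\[
\Phi:=\Big\|\sum_{i=1}^n(v_iv_i^*-\E\,v_iv_i^*)\Big\|_F\le\Lambda\sqrt n\,\ell_\delta.
\]
\end{lemma}

\begin{proof}
The summands are independent and centered, so $\E\Phi^2\le\sum_i\E\|v_i\|^4\le n\Lambda^2$. Changing one vector changes $\Phi$ by at most $\sqrt2\Lambda$, because $\|vv^*-ww^*\|_F^2\le\|v\|^4+\|w\|^4$. Apply McDiarmid's inequality.
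\end{proof}

In the next two lemmas, $\bx=\Sigma^{1/2}\bz$ and $\bx'=\Sigma^{1/2}\bz'$ are independent copies, and $t=t(\bx,\bx')=\bz^*\Sigma\bz'/d$.

\begin{lemma}[Entries]\label{lem:entries}
Under (A.1) and (A.2), w.o.p.,
\[
|t(\bx,\bx)-\tau|\le b^2\rho,\qquad\|\bar x\|^2\le2d/n,\qquad|t|\le\rho,\qquad\E[t^4\mid\bx]\le2\rho^4.
\]
Moreover, $\E\,t^p\le2\rho^p$ for $p\in\{2,4,6\}$ and large $d$.
\end{lemma}

\begin{proof}
Both $\bz$ and the normalized sum of $n$ independent copies of $\bz$ have independent $b$-subgaussian coordinates of variance $1$. Apply the Hanson--Wright inequality to each, with $Q=\Sigma$ and $s=b^2\sqrt d\log d$. It shows that $\|\bx\|^2/d$ and $n\|\bar x\|^2/d$ are w.o.p.\ within $b^2\rho$ of $\tau$, and hence at most $2$.

Put $a=\Sigma\bz$. Then w.o.p.\ $\|a\|^2\le\|\bx\|^2\le2d$. The rows of $\Sigma$ have length at most $1$, so Hoeffding's inequality gives $\max_k|a_k|\le b\log d$ w.o.p. Given such an $a$, Bernstein's inequality for the sum $\langle a,\bz'\rangle=d\cdot t$ yields
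\[
\Pr(|t|>\rho\mid\bz)\le2\exp\Big(-\frac{d\log^2d}{4d+b^2\sqrt d\log^2d}\Big)\le2\exp\Big(-\frac{\log^2d}5\Big).
\]
Finally, $|t|\le b^2$ always, so $\E[t^p;\,|t|>\rho]$ decays faster than any power of $d$. This gives the moment bounds and, by Markov's inequality, the conditional bound.
\end{proof}

For kernels that are positive definite on spheres of every dimension, the next lemma follows from the theorem of \citet{Sch}. We prove it directly because $K$ is only assumed to be positive definite on $\Omega$.

\begin{lemma}[Signs]\label{lem:signs}
If (A.1), (A.2) and (A.4) hold with $\gamma\ge\gamma_0$ and $d$ large enough, then $h(0),h'(0),h''(0)\ge0$.
\end{lemma}

\begin{proof}
Since $\gamma\to0$ as $\tau\to0$, the number $\tau$ is bounded away from zero. For $J\subset\{1,\dots,d\}$ put $\bz_J=\prod_{k\in J}\bz_k$, and for $j\in\{0,1,2\}$ let $\psi_j=\sum_{|J|=j}\bz_J\bz'_J$. The $\bz_J$ are orthonormal, so $\E\psi_j^2\le d^j$. Each $\bz_J$ is orthogonal to all polynomials of degree less than $|J|$, so $\E[\psi_jt^i]=0$ for $i<j$. Expanding $t^j$ gives
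\[
\E\psi_0=1,\qquad\E[\psi_1t]=\tau,\qquad\E[\psi_2t^2]=\frac1{d^2}\sum_{k\ne l}(\Sigma_{kk}\Sigma_{ll}+\Sigma_{kl}^2)\ge\tau^2-\frac1d.
\]
By \eqref{eq:taylor}, the Cauchy--Schwarz inequality and the moment bounds of Lemma~\ref{lem:entries},
\[
0\le\sum_{|J|=j}\big\|\E[\bz_JK_\bx]\big\|_\cH^2=\E[\psi_jK(\bx,\bx')]=\frac{h^{(j)}(0)}{j!}\,\E[\psi_jt^j]+O(d^{j/2}\rho^{j+1}).
\]
The error term tends to zero, while $\E[\psi_jt^j]$ stays above a positive constant. So the fixed number $h^{(j)}(0)$ cannot be negative.
\end{proof}

\end{document}
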